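\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\defit}[1]{\textsf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{examples}[lemma]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

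\title{Class Groups and the Krull Property of Arbitrary Upper Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the class group of an arbitrary upper cluster algebra of geometric type. It is either free of finite rank or uncountable and not free, and the first case occurs exactly for Krull domains. We show that an upper cluster algebra is a Krull domain if and only if an explicit set of vectors in the kernel of its exchange matrix is finite. This fails for a quiver with four vertices, which answers a question of Pompili. For a large class of seeds we express the rank of the class group through a Weyl group, with no assumption of full rank or acyclicity.
\end{abstract}

\maketitle

\section*{Introduction}

Cluster algebras were introduced by Fomin and Zelevinsky \cite{FZ02}, and upper cluster algebras by Berenstein, Fomin, and Zelevinsky \cite{BFZ05}. An upper cluster algebra $\UU$ is the intersection of the Laurent polynomial rings attached to the seeds of a mutation class. Each of these rings is factorial, and one may ask how much of this survives in the intersection. If finitely many seeds suffice, then $\UU$ is a Krull domain, and its factorizations are governed by its class group $\CC(\UU)$.

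After the work of Geiss, Leclerc, and Schr\"oer on factoriality \cite{GLS13}, Garcia Elsener, Lampe, and Smertnig computed the class groups of acyclic cluster algebras \cite{GELS19}. Cao, Keller, and Qin characterized the factorial upper cluster algebras of full rank \cite{CKQ22}. Pompili \cite{Pom23} then proved that in full rank, and more generally under the starfish condition, $\CC(\UU)$ is free of rank $\sum_i(l_i-1)$, where $l_i$ is the number of irreducible factors of the $i$-th exchange polynomial. Recently Pompili and Smertnig \cite{PS26} gave algorithms for the class groups of explicit finite intersections of Laurent polynomial rings, including Banff cluster algebras. All these computations concern algebras known in advance to be Krull domains. Whether every upper cluster algebra is a Krull domain is posed as an open problem in \cite{Pom23}. The non-noetherian examples of \cite{Spe13,GHK15} are Krull domains.

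In this paper we drop the hypotheses on the seed. We first identify the class group of every upper cluster algebra with a group of functions on a set of valuations (Theorem~\ref{thm:class}). As a consequence, every non-factorial upper cluster algebra, Krull or not, realizes all finite non-empty subsets of $\ZZ_{\ge2}$ as length sets (Corollary~\ref{cor:lengths}).

Our main result decides the Krull property in terms of exchange matrices. Two indices whose exchange polynomials have a common factor give a linear relation between two columns. Transporting these relations from all seeds to the initial one, we obtain a set $\Phi\subseteq\ker B$. We prove (Theorem~\ref{thm:krull}) that
\[
\UU\text{ is a Krull domain}\iff \CC(\UU)\text{ is free}\iff \Phi\text{ is finite}.
\]
In particular, $\UU$ is a Krull domain if $B$ has corank at most $1$ or at most three columns. Both bounds are sharp: \emph{the upper cluster algebra of the oriented $4$-cycle with double arrows is not a Krull domain} (Examples~\ref{ex}(1), which uses only Lemma~\ref{lem:val}).

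We then compute the rank for \emph{balanced} seeds. These include all quivers without isolated vertices whose matrix has primitive columns. Here $\Phi$ gives rise to a Coxeter group $W$, the algebra is a Krull domain if and only if $W$ is finite, and then (Theorem~\ref{thm:rank})
\[
\rank\CC(\UU)=\sum_{i=1}^n(l_i-1)+\sum_{s\in S}l_s\bigl([W:W_{S\setminus\{s\}}]-1\bigr).
\]
In this formula $S$ is a set of simple reflections, and $l_s$ is one of the numbers $l_i$. The first sum is the formula of \cite{Pom23}. We also obtain a formula in corank $1$ (Corollary~\ref{cor:corank}). For unbalanced seeds of higher corank, Theorems~\ref{thm:class} and~\ref{thm:krull} apply, but we have no closed formula for the rank. We also give no algorithm that decides whether $\Phi$ is finite.

Several ideas come from earlier work. Partners, and the valuations attached to sets of partners, appear in \cite{GELS19}. Section~\ref{sec:frames} is a valuation-theoretic refinement of the description of mutations as elementary transformations by Gross, Hacking, and Keel \cite{GHK15}. Our reflections imitate reflections in $(-2)$-curves. For exchange matrices of rank $2$, such Weyl groups are known from the geometry of log Calabi--Yau surfaces, see \cite{Zho19,Bou26}. The last example parallels Mukai's use of $T$-shaped diagrams for Hilbert's fourteenth problem \cite{Muk04}.

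Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:class} describes the class group. In Section~\ref{sec:frames} we attach a Coxeter group to a mutation class. We use it in Section~\ref{sec:krull} to prove the criterion, and in Section~\ref{sec:rank} to compute ranks and examples.

\subsection*{Notations and assumptions}
The base ring $K$ is $\ZZ$ or a field of characteristic zero. Seeds are of geometric type, and frozen variables are inverted. If $K$ is a field, we assume as in \cite{Pom23} that no column of the exchange matrix is zero. We write $[a]_+=\max(a,0)$, also entrywise for vectors. The class group of a domain is the group of $v$-invertible divisorial fractional ideals modulo the principal ones.

\section{Preliminaries}\label{sec:prelim}

\subsection{Seeds and partners}
Fix a seed $\Sigma$ with exchangeable variables $x_1,\dots,x_n$, frozen variables $x_{n+1},\dots,x_{n+m}$, and ambient field $\FF$. Its $(n+m)\times n$ exchange matrix $B=(b_{ij})$ has columns $b_1,\dots,b_n$, and there are positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$ for $i,j\le n$. The exchange polynomials are $f_k=x^{[b_k]_+}+x^{[-b_k]_+}$. The mutation $\mu_k$ replaces $x_k$ by $x_k'=f_k/x_k$. It replaces $b_{ij}$ by $-b_{ij}$ if $k\in\{i,j\}$, and by $b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj}$ otherwise.

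From now on a \emph{seed} is a seed $t$ mutation-equivalent to $\Sigma$, and $x_i,b_k,f_k$ refer to the seed under discussion. Let $\LL_t$ be the Laurent polynomial ring of $t$, let $\pi_t$ be the product of its exchangeable variables, and put $\pi=\pi_\Sigma$. The upper cluster algebra is $\UU=\bigcap_t\LL_t$. By the Laurent phenomenon \cite{FZ02}, it contains all cluster variables, so $\LL_t=\UU[\pi_t^{-1}]$.

Let $g_k$ be the greatest common divisor of the entries of $b_k$. It is invariant under mutation. If $b_k\ne0$, then $f_k$ is associated in $\LL_t$ to $1+T^{g_k}$, where $T=x^{b_k/g_k}$. If $b_k=0$, then $f_k=2$. Hence $f_k$ is squarefree, and its number $l_k$ of prime factors depends only on $g_k$.

An index $k\le n$ is \defit{passive} if $b_{ik}=0$ for all $i\le n$, and \defit{active} otherwise. This does not depend on the seed. Distinct indices $j,k$ are \defit{partners} in a seed if $f_j$ and $f_k$ have a common prime factor. For non-zero columns, this means that $b_j$ and $b_k$ are proportional and that $g_j$ and $g_k$ have the same $2$-adic valuation. Partners satisfy $b_{jk}=b_{kj}=0$, and they are both active or both passive.

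The map that replaces the $k$-th coordinate of $\kappa\in\QQ^n$ by $-\kappa_k+\sum_j[b_{kj}]_+\kappa_j$ sends $\ker B$ onto $\ker\mu_k(B)$ and preserves integrality. We use it to identify the kernels of all exchange matrices. Each $\kappa\in\ker B$ defines a grading $\deg_\kappa$ of $\UU$. In every seed, $\deg_\kappa x_i=d_i\kappa_i$ for $i\le n$, and the frozen variables have degree $0$.

\begin{definition}[Partner relations]
A \defit{partner relation} is a primitive integer vector $\kappa\in\ker B$ that, in some seed, is supported on a pair of active partners. We denote the set of partner relations by $\Phi$.
\end{definition}

In such a seed the two non-zero entries of $\kappa$ are at most $\max_ig_i$ in absolute value.

\subsection{Cluster valuations}
A \defit{cluster valuation} is the discrete valuation of $\FF$ given by a prime element of some $\LL_t$. We then say that it is \defit{visible} in $t$. Let $\VV$ be the set of cluster valuations, so that $\UU=\{u: v(u)\ge0\text{ for all }v\in\VV\}$. Let $\PP\subseteq\VV$ consist of those not visible in $\Sigma$.

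\begin{lemma}\label{lem:val}
Let $v\in\VV$ and let $t$ be a seed.
\begin{enumerate}
\item The valuation ring of $v$ is the localization of $\UU$ at a height-$1$ prime. Moreover, $v$ is visible in $t$ if and only if $v(\pi_t)=0$.
\item If $v$ is visible in $t$, then it fails to be visible in $\mu_kt$ if and only if $v(f_k)>0$. In particular, each $v\in\PP$ is given by a prime factor of an exchange polynomial in some seed.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds because every $\LL_{t'}$ is a localization of $\UU$. If $v(\pi_t)=0$, the valuation ring is therefore a localization of $\LL_t$, necessarily at a height-$1$ prime. The converse is clear. For (2), use $v(x_k')=v(f_k)$, and follow a path from a seed in which $v$ is visible to $\Sigma$.
\end{proof}

Let $r$ be a prime factor of an exchange polynomial of $t$, and let $P_r=\{i: r\mid f_i\}$. The mutations at indices in $P_r$ commute and do not change the $f_i$ with $i\in P_r$. For $A\subseteq P_r$, let $v_{r,A}$ be the valuation given by $r$ after mutating at all indices in $A$. Write $u\in\LL_t$ as $\sum_{a\in\ZZ^{P_r}}u_ax^a$, where the $u_a$ do not involve the $x_i$ with $i\in P_r$. Substituting $x_i=f_i/x_i'$ for $i\in A$ gives
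\begin{equation}\label{eq:vrA}
v_{r,A}(u)=\min_a\Bigl(\ord_r u_a+\sum_{i\in A}a_i\Bigr).
\end{equation}
Taking $t=\Sigma$ and $A=\{i\}$, we fix $v_1,\dots,v_n\in\PP$ with $v_i(x_i)=1$ and $v_i(x_j)=0$ for $j\neq i$, as in \cite[Corollary 3.2]{Pom23}.

\begin{lemma}\label{lem:red}
\leavevmode
\begin{enumerate}
\item Freezing the passive indices does not change $\Phi$. It removes from $\PP$ exactly the finitely many $v_{r,A}$, where $r$ divides a passive exchange polynomial of $\Sigma$ and $A\ne\emptyset$.
\item Suppose that all indices are active, and let $\overline K$ be an algebraic closure of the quotient field of $K$. Then restriction identifies $\PP$ with the set of Galois orbits in the corresponding set over $\overline K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A mutation at a passive index $k$ commutes with all mutations and changes only $x_k$ and the sign of $b_k$. The polynomial $f_k$ is the same in every seed. By Lemma~\ref{lem:val}(2), a prime factor of an active exchange polynomial stays visible under passive mutations. Likewise, a prime factor $r$ of a passive one stays visible under all mutations outside $P_r$. The claim follows.

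(2) By Lemma~\ref{lem:val}(2), each $v\in\PP$ is given by a non-constant prime of some $\LL_t$. Its prime factors over $\overline K$ are simple and form one Galois orbit. By Lemma~\ref{lem:val}(1), they give all cluster valuations over $\overline K$ that extend $v$.
\end{proof}

\subsection{Reflection groups}\label{sub:refl}
Let $X$ be a subgroup of a free abelian group with a fixed basis. An element is \defit{effective} if its coordinates are non-negative. A \defit{reflection} of $X$ is a map $s(u)=u-\alpha_s(u)\rho_s$, where $\rho_s\in X$ and $\alpha_s\colon X\to\ZZ$ is linear with $\alpha_s(\rho_s)=2$. Let $W$ be generated by a set $S$ of reflections.

\begin{lemma}\label{lem:cartan}
Suppose that $X$ is generated by the $W$-invariant elements together with a $W$-stable set $\EE$ of effective elements. Then $\rho_s=\rho_{s'}$ implies $s=s'$, and $\alpha_s(\rho_{s'})=0$ implies $\alpha_{s'}(\rho_s)=0$.
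\end{lemma}
\begin{proof}
If $W$ contains reflections given by $(\rho,\alpha)$ and $(\rho,\alpha')$, then it contains $u\mapsto u+N(\alpha-\alpha')(u)\rho$ for all $N\in\ZZ$. Effectivity forces $\alpha=\alpha'$ on $\EE$. Both forms vanish on invariants, so $\alpha=\alpha'$. For the second claim apply this to $s'$ and $ss's$, the latter being given by $(\rho_{s'},\alpha_{s'}-\alpha_{s'}(\rho_s)\alpha_s)$.
\end{proof}

Suppose now that the $\rho_s$ are linearly independent and that $(\alpha_s(\rho_{s'}))$ is a generalized Cartan matrix. We use the following standard facts \cite[Chapter 3]{Kac90}, \cite{Vin71}. They hold for infinite $S$ as well, since each involves only finitely many generators at a time.

The pair $(W,S)$ is a Coxeter system. The group $W$ acts on the free abelian group with basis $(\check s)_{s\in S}$ in such a way that $\check s\mapsto\alpha_s$ is equivariant. The elements $w\check s$ are the \defit{coroots}, and we evaluate them on $X$ through this map. Every coroot is positive or negative. An element $w$ is determined by its \defit{inversion set}, the set of positive coroots that it makes negative. The inversion sets of $w$ and $sw$ differ by the one coroot $\pm w^{-1}\check s$. Finally, a linear form with value $1$ on $\rho_s$ and $0$ on all other $\rho_{s'}$ has as its stabilizer the subgroup $W_{S\setminus\{s\}}$ generated by $S\setminus\{s\}$.

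\section{Class Groups of Arbitrary Upper Cluster Algebras}\label{sec:class}

The following Izumi-type inequality replaces the finiteness condition in the definition of a Krull domain. Its proof adapts the usual bound for a valuation in terms of its log discrepancy.

\begin{lemma}\label{lem:izumi}
For every seed $t$ and every $u\in\FF^\times$ there is an $N$ such that $|v(u)|\le Nv(\pi_t)$ for all $v\in\VV$ not visible in $t$.
\end{lemma}
\begin{proof}
We may assume that $u$ is a polynomial of degree $e$ in the variables $x_i$ of $t$. Let $v$ be visible in a seed $t'$ with variables $\xi_j$. The Jacobian matrix $(\partial x_i/\partial\xi_j)$ has entries in $\LL_{t'}$. Its determinant is $\pm\pi_t/\pi_{t'}$, as one checks for a single mutation. By Cramer's rule, $\pi_t\,\partial/\partial x_i$ is an $\LL_{t'}$-linear combination of the $\partial/\partial\xi_j$. Each of these lowers $v$ by at most $1$. Hence $\partial/\partial x_i$ lowers $v$ by at most $1+v(\pi_t)\le 2v(\pi_t)$.

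Some derivative of $u$ of order $e$ is a non-zero constant $c$, so $0\le v(u)\le v(c)+2e\,v(\pi_t)$. Finally, $v(c)=0$ if $K$ is a field, and $v(c)\le\log_2|c|$ if $K=\ZZ$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $\UU$ be any upper cluster algebra, and put $\PP'=\PP\setminus\{v_1,\dots,v_n\}$. Then
\[
\CC(\UU)\cong\Bigl\{\eta\colon\PP'\to\ZZ\ \Big|\ \text{$|\eta(v)|/v(\pi)$ is bounded}\Bigr\}.
\]
If $\PP$ is finite, then $\UU$ is an intersection of finitely many $\LL_t$, hence a Krull domain, and $\CC(\UU)\cong\ZZ^{|\PP|-n}$. If $\PP$ is infinite, then $\UU$ is not a Krull domain and $\CC(\UU)$ is uncountable.
\end{theorem}
\begin{proof}
For $u\in\FF^\times$ let $\mathbf v(u)$ be the function $v\mapsto v(u)$ on $\VV$. Let $G$ be the group of functions $\eta\colon\VV\to\ZZ$ with $|\eta|\le\mathbf v(u)$ for some non-zero $u\in\UU$. By Lemma~\ref{lem:izumi}, for any seed $t$, we have $\eta\in G$ if and only if $\eta$ has finite support on the valuations visible in $t$ and $|\eta(v)|/v(\pi_t)$ is bounded on the others. For $\eta\in G$ let $\mathfrak a_\eta=\{u\in\FF^\times:\mathbf v(u)\ge\eta\}\cup\{0\}$. We claim that
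\begin{equation}\label{eq:exact}
\text{for each $v\in\VV$ there is a $u\in\mathfrak a_\eta$ with }v(u)=\eta(v).
\end{equation}
Indeed, let $v$ be visible in $t$. Since $\LL_t$ is factorial, there is a $u_1\in\FF^\times$ such that $\mathbf v(u_1)$ and $\eta$ agree on all valuations visible in $t$. Then $u=u_1\pi_t^N$ works for large $N$.

If $\mathfrak a$ is a non-zero fractional ideal, then $\eta(v)=\min v(\mathfrak a)$ defines an element of $G$, and $(\UU:\mathfrak a)=\mathfrak a_{-\eta}$. By \eqref{eq:exact}, the divisorial closure of $\mathfrak a$ is $\mathfrak a_\eta$, and that of $\mathfrak a_\eta\mathfrak a_{\eta'}$ is $\mathfrak a_{\eta+\eta'}$. So $\eta\mapsto\mathfrak a_\eta$ is an isomorphism from $G$ onto the group of non-zero divisorial fractional ideals, and $\CC(\UU)\cong G/\mathbf v(\FF^\times)$.

As $\LL_\Sigma$ is factorial, each class has a representative supported on $\PP$. It is unique up to an integer combination of $\mathbf v(x_1),\dots,\mathbf v(x_n)$. Exactly one such representative vanishes at $v_1,\dots,v_n$. This proves the formula.

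If $\PP$ is finite, then $\Sigma$ together with one seed for each $v\in\PP$ cuts out $\UU$. If $\PP$ is infinite, then $\pi$ lies in infinitely many height-$1$ primes by Lemma~\ref{lem:val}, and the group above contains all functions $\PP'\to\{0,1\}$.
\end{proof}

For Krull domains, the rank $|\PP|-n$ and the next corollary are due to Pompili \cite[Theorem 3.4 and Corollary 3.5]{Pom23}. The \defit{length set} of $u\in\UU$ is the set of all $k$ such that $u$ is a product of $k$ atoms.

\begin{corollary}\label{cor:lengths}
If an upper cluster algebra is not factorial, then every finite non-empty subset of $\ZZ_{\ge2}$ is the length set of one of its elements.
\end{corollary}
\begin{proof}
We may assume that $\PP$ is infinite. By Lemma~\ref{lem:red}, we may then assume that the index $2$ is active, and we can choose $v_0\in\PP'$ trivial on $K\setminus\{0\}$. Put $F=\{v_0,\dots,v_n\}$.

Fix $N\in\ZZ$, and let $\eta$ be $N$ at $v_0$ and $0$ elsewhere. For each $v\in F$, apply \eqref{eq:exact} to $\eta$ increased by $1$ on $F\setminus\{v\}$. The sum of the resulting elements is an $f\in\mathfrak a_\eta\subseteq\LL_\Sigma$ with $v(f)=\eta(v)$ on $F$. For all but finitely many $c\in\ZZ$, the prime $x_2+c$ has value $0$ on $F$ and does not divide the lowest coefficient of $f$ as a Laurent polynomial in $x_1$. For such $c$ and large $M$, Eisenstein's criterion shows that
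\[
q_N=(x_2+c)f+\pi^M
\]
is prime in $\LL_\Sigma$. Moreover, $q_N\in\mathfrak a_\eta$, $v_0(q_N)=N$, and $v_i(q_N)=0$ for $i\in[1,n]$. In particular, the $q_N$ are pairwise non-associated in $\LL_\Sigma$.

Every product $u=q_{N_1}\cdots q_{N_k}$ with $\sum N_i=0$ lies in $\UU$ and has value $0$ on $F$. A divisor of $u$ in $\UU$ also has value $0$ on $F$, and it is a subproduct times a unit of $\LL_\Sigma$. Evaluating $v_1,\dots,v_n$ shows that this unit lies in $\UU^\times$. Evaluating $v_0$ shows that the indices of the subproduct sum to $0$. So, up to units, these products form a divisor-closed submonoid isomorphic to the monoid of zero-sum sequences over $\ZZ$. By Kainrath's theorem \cite[Theorem 1]{K99}, that monoid has all the required length sets.
\end{proof}

\section{Frames and Reflections}\label{sec:frames}

In this section $K$ is an algebraically closed field and all indices are active. We construct a group of divisors that does not depend on the seed, together with a Coxeter group acting on it.

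\subsection{Frames}
\begin{definition}[Frames]
A \defit{frame} of a field $E\supseteq K$ consists of the unit group $\Lambda$ of a Laurent polynomial ring $K[\Lambda]$ with quotient field $E$, and a finite family $(z_i,\nu_i)_{i\in I}$ of elements $z_i\in\Lambda$ and non-zero homomorphisms $\nu_i\colon\Lambda/K^\times\to\ZZ$. We require that the $z_i$ generate a subgroup of finite index in $\Lambda/K^\times$, and that the matrix $(\nu_i(z_j))$ be skew-symmetrizable.

The frame is \defit{split} if every $z_i$ is primitive in $\Lambda/K^\times$ and every $\nu_i$ is surjective.
\end{definition}

In a split frame, $z_i\in K^\times z_j^{\pm1}$ implies $\nu_i=\pm\nu_j$ with the same sign, by skew-symmetrizability.

For $k\in I$ define $K$-automorphisms $\theta_+$ and $\theta_-$ of $E$ by
\begin{equation}\label{eq:theta}
\theta_\pm(u)=u\,(1+z_k^{\pm1})^{-\nu_k(u)}\qquad(u\in\Lambda).
\end{equation}
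They fix $z_k$, and $\theta_-(u)=\theta_+(uz_k^{\nu_k(u)})$. The \defit{mutation} of the frame at $k$ has the group $\Lambda'=\theta_+\Lambda=\theta_-\Lambda$ and the pairs
\[
(z_k',\nu_k')=(z_k^{-1},-\nu_k\theta_+^{-1}),\qquad (z_j',\nu_j')=(\theta_\epsilon z_j,\ \nu_j\theta_\epsilon^{-1})\quad(j\neq k).
\]
Here $\epsilon$ is the sign of $\nu_j(z_k)$. If $\nu_j(z_k)=0$, both signs give the same result. Mutation is an involution and preserves splitness. It acts on $(\nu_i(z_j))$ by matrix mutation, and on the $z_j$ by the $Y$-pattern rule
\begin{equation}\label{eq:Y}
z_k'=z_k^{-1},\qquad z_j'=z_jz_k^{[\nu_k(z_j)]_+}(1+z_k)^{-\nu_k(z_j)}.
\end{equation}

A seed $t$ has a frame. Its group $\Lambda_t$ consists of the $\lambda x^a$ with $\lambda\in K^\times$ and $a\in\ZZ^{n+m}$ in the rational span of the columns. We put $z_k=x^{b_k}$ and let $\nu_k$ be the exponent of $x_k$. Formula \eqref{eq:theta} makes sense on all monomials, and it gives $\theta_+(x_k^{-1}x^{[-b_k]_+})=x_k'$ and $\theta_+(x_j)=x_j$ for $j\neq k$. From this one reads off that the frame of $\mu_kt$ is the mutation of the frame of $t$. In particular, the quotient field $E\subseteq\FF$ of $K[\Lambda_t]$ does not depend on $t$.

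We now split this frame. Write $\nu_k=c_k\bar\nu_k$ with $c_k>0$ and $\bar\nu_k$ surjective. Write $1+z_k=\prod_{z\in R_k}(1+z)$, where $R_k$ consists of $g_k$ distinct scalar multiples of $x^{b_k/g_k}$. Let $\hat t$ be the split frame that has $c_k$ copies of $(z,\bar\nu_k)$ for each $k$ and each $z\in R_k$. The indices that come from $k$ form the \defit{block} $k$. The matrix of $\hat t$ has entries $b_{jk}/(c_jg_k)$, so it is skew-symmetrizable.

\begin{lemma}\label{lem:block}
Mutating $\hat t$ once at each index of the block $k$ gives $\widehat{\mu_kt}$, with the same blocks.
\end{lemma}
\begin{proof}
These mutations invert the elements $z_i$ of the block, one at a time. For an index outside the block, the sign $\epsilon$ is the same at each step. So its pair is transported by
\[
u\mapsto u\prod_{z\in R_k}(1+z^{\epsilon})^{-c_k\bar\nu_k(u)}=u(1+z_k^\epsilon)^{-\nu_k(u)}.
\]
This is the automorphism used for the frame of $t$, and splitting commutes with transport by an automorphism.
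\end{proof}

From now on we consider only split frames in the mutation class of $\hat\Sigma$.

\subsection{Divisors}
In such a frame, let $c(z)$ be the number of $i$ with $z_i=z$. For $z=z_i^{\pm1}$ put $\nu_z=\pm\nu_i$. Choose a decomposition $\Lambda=K^\times\times\langle z\rangle\times\Lambda_1$. For $p\in\ZZ$ define a valuation $C_{z,p}$ of $E$ by
\[
C_{z,p}\Bigl(\sum_{u\in\Lambda_1}h_u(z)\,u\Bigr)=\min_u\bigl(\ord_{1+z}h_u+p\,\nu_z(u)\bigr),\qquad h_u\in K[z^{\pm1}].
\]
It does not depend on $\Lambda_1$. We have $C_{z,p}=C_{z^{-1},-p}$, and $C_{z,0}$ is given by the prime $1+z$. Moreover,
\begin{equation}\label{eq:min}
C_{z,p}(1+z_k)=\min(0,p\,\nu_z(z_k))\qquad\text{if }z_k\ne z^{\pm1}.
\end{equation}
The \defit{chain} of $z$ consists of the $C_{z,p}$ with $-c(z^{-1})\le p\le c(z)$.

Let $\Omega$ consist of the valuations given by the primes of $K[\Lambda]$, which we call \defit{visible} in the frame, and of the $C_{z,p}$ with $1\le p\le c(z)$. These are pairwise distinct, as one sees from their values on $\Lambda$ and from \eqref{eq:min}.

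\begin{lemma}\label{lem:omega}
Denote the data of the mutation at $k$ by primes.
\begin{enumerate}
\item $C'_{z_k,p}=C_{z_k,p+1}$ for all $p$. Moreover, $c'(z_k)=c(z_k)-1$ and $c'(z_k^{-1})=c(z_k^{-1})+1$.
\item If $z_j\ne z_k^{\pm1}$, then $c'(z_j')=c(z_j)$, and $C'_{z_j',p}=C_{z_j,p}$ for $p\ge1$.
\item The set $\Omega$ does not depend on the frame.
\end{enumerate}
\end{lemma}
\begin{proof}
Equal elements $z_j$ with $j\neq k$ have equal images under the mutation and under its inverse. This gives the claims on $c'$. By transport of structure, $C'_{z_k,p}=C_{z_k,p}\circ\theta_+^{-1}$, and this is $C_{z_k,p+1}$ by \eqref{eq:theta}.

For (2), put $C=C_{z_j,p}$ and $\theta=\theta_\epsilon$. We must show that $C\circ\theta=C$. Let $y=z_k^\epsilon$. Then $C(y)=p|\nu_j(z_k)|$, and $C(1+y)=0$ by \eqref{eq:min}. Hence $C\circ\theta^{\pm1}$ agrees with $C$ on $\Lambda$. Moreover, $C(\theta^{\pm1}(1+z_j))\ge1$, because either $\nu_j(z_k)=0$ and $\theta$ fixes $z_j$, or $C(y)\ge1$. By the definition of $C$, it follows that $C\circ\theta^{\pm1}\ge C$ on $K[\Lambda]$. The same then holds on the ring $K[\Lambda][(1+y)^{-1}]$. This ring is stable under $\theta^{\pm1}$, so equality holds.

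Finally, $K[\Lambda]$ and $K[\Lambda']$ agree after inverting $1+z_k$, and the chain of $z_k$ is preserved. This gives (3).
\end{proof}

Let $\Div$ be the free abelian group on $\Omega$, and let $\dv\colon E^\times\to\Div$ be the divisor map. In a given frame, let $T_z$ be the sum of the chain of $z$, and put
\[
D_{z,p}=C_{z,p}+\dots+C_{z,c(z)}\qquad(1\le p\le c(z)).
\]
A \defit{decoration} of the frame is a family $(D_i)_{i\in I}$ in $\Div$. It is \defit{standard} if, for each $z$, the $D_i$ with $z_i=z$ are $D_{z,1},\dots,D_{z,c(z)}$ in some order. If $D_i=D_{z,p}$, we call $p$ the \defit{position} of $i$. For a standard decoration we have
\begin{equation}\label{eq:div}
\dv u=\sum_i\nu_i(u)D_i\quad(u\in\Lambda),\qquad
\dv(1+z_k)=T_{z_k}-\sum_i[-\nu_i(z_k)]_+D_i .
\end{equation}
Since $K[\Lambda]$ is factorial, the quotient $\Div/\dv E^\times$ is generated by the $D_i$, and its relations are given by the first formula.

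We mutate a decoration at $k$ by replacing $D_k$ with
\begin{equation}\label{eq:mutD}
D_k'=\dv(1+z_k)+\sum_i[-\nu_i(z_k)]_+D_i-D_k .
\end{equation}
Suppose that the decoration is standard and that $k$ has position $1$. Then $D_k'=T_{z_k}-D_k$ by \eqref{eq:div}. By Lemma~\ref{lem:omega}, the new decoration is again standard, and $k$ again has position $1$. The positions of the other indices drop by $1$ for $z_k$, rise by $1$ for $z_k^{-1}$, and are otherwise unchanged.

\subsection{Reflections}
Let $C=C_{z,p}$ with $1\le p<c(z)$ in some frame. By \eqref{eq:div}, there is a linear form $\alpha_C$ on $\Div$ that vanishes on principal divisors, has the values $1$ on $D_{z,p}$ and $-1$ on $D_{z,p+1}$, and vanishes on the other $D_{z',p'}$. We have $\alpha_C(C)=2$. The reflection
\[
\sigma_C(D)=D-\alpha_C(D)\,C
\]
interchanges $D_{z,p}$ and $D_{z,p+1}$. It fixes the other $D_{z',p'}$ and all principal divisors. Let $\Delta\subseteq\Omega$ be the set of all such $C$, and let $\hat W$ be the group generated by all these reflections, for all frames.

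\begin{proposition}\label{prop:cox}
\leavevmode
\begin{enumerate}
\item We have $\alpha_C(C')\le0$ for all $C'\in\Omega\setminus\{C\}$.
\item The form $\alpha_C$ depends only on $C\in\Delta$, and $(\alpha_C(C'))_{C,C'\in\Delta}$ is a generalized Cartan matrix.
\item In every frame, an element of $\Delta$ is either visible or equal to some $C_{z,p}$ with $1\le p<c(z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Among the non-visible $C'\ne C$, the form $\alpha_C$ is $-1$ on $C_{z,p\pm1}$ and $0$ on the others. Now let $C'$ be given by a prime $r\in K[\Lambda]$, and put $r_q=C_{z,q}(r)$. From $\alpha_C(\dv r)=0$ and $r_0\ge0$ we get $\alpha_C(C')\le r_{p-1}-2r_p+r_{p+1}$. This is at most $0$, because $q\mapsto r_q$ is a minimum of affine functions.

(2) Let $\mathcal M$ be the set of decorated frames obtained from a standard one by mutations and relabelings of $I$. Up to relabeling, every mutation of a frame can be performed at an index of position $1$. So $\mathcal M$ contains all standard decorated frames, and it does not depend on the one we start from. Each generator of $\hat W$ commutes with \eqref{eq:mutD} and acts on some standard decorated frame as a relabeling. Hence $\hat W$ preserves $\mathcal M$, and it preserves the set $\EE$ of all divisors occurring in $\mathcal M$.

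We claim that the elements of $\EE$ are effective. Fix $C'\in\Omega$. By Lemma~\ref{lem:omega}(1), it is visible in some frame, and we start from a standard decoration of that frame. We use $F$-polynomials \cite[Propositions 3.6, 3.13, and 5.1]{FZ07}. Along any sequence of mutations governed by \eqref{eq:Y}, there are integer polynomials $F_i$ in the initial $z_j$, all equal to $1$ at the start, with the following property. A mutation at $k$ changes only $F_k$, and
\[
F_kF_k'=u\,(1+z_k)\prod_iF_i^{[-\nu_i(z_k)]_+}.
\]
Here $u$ is a Laurent monomial in the initial $z_j$, while $z_k$ and $\nu_i$ refer to the current frame. These identities specialize from indeterminates to our $z_j$, with all $F_i\ne0$, because no $1+z_k$ vanishes. Comparing with \eqref{eq:mutD}, we see by induction that the coefficient of $C'$ in $D_i$ is $C'(F_i)$. This is non-negative, since $F_i$ lies in the initial ring $K[\Lambda]$. The claim follows.

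The group $\Div$ is generated by $\EE$ and the principal divisors. So (2) follows from (1) and Lemma~\ref{lem:cartan}.

(3) The divisor $C_{z,c(z)}=D_{z,c(z)}$ lies in $\EE$. It is not in $\Delta$, because $\sigma_C(C)=-C$ is not effective.
\end{proof}

Thus the facts of Section~\ref{sub:refl} apply to $\hat W$.

\section{The Krull Property}\label{sec:krull}

We keep the assumptions of Section~\ref{sec:frames} until Theorem~\ref{thm:krull}. Let $H\subseteq\FF^\times$ be generated by $E^\times$ and the variables of a seed. It does not depend on the seed. Each $\deg_\kappa$ defines a homomorphism on $H$ that vanishes on $E^\times$.

\begin{definition}[Markings]
A standard decoration of $\hat t$ defines a \defit{marking} of $t$. This is the homomorphism $\delta\colon H\to\Div\otimes\,\QQ$ that equals $\dv$ on $E^\times$, vanishes on the frozen variables, and satisfies
\[
\delta(x_k)=\frac1{c_k}\sum_{i\text{ in block }k}D_i .
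\]
We write $\delta_C(u)$ for the coefficient of $C$ in $\delta(u)$. For a total order $<$ on $[1,n]$, the \defit{ordered marking} $\delta_{t,<}$ is obtained by filling the positions of each $z$ block by block, in increasing order.
\end{definition}

Markings are well defined by \eqref{eq:div}. Let $\delta^0$ be the ordered marking of $\Sigma$ for the usual order.

\begin{lemma}\label{lem:mark}
Let $\delta$ be a marking of $t$.
\begin{enumerate}
\item Let $C=C_{z,p}$ in $\hat t$, with $1\le p<c(z)$. Then $\sigma_C\delta$ is a marking of $t$. The form $\alpha_C\delta$ is either zero or equal to $\deg_\kappa/N$ for some $\kappa\in\Phi$ and some non-zero integer $N$.
\item If $k$ is the smallest index for $<$, then $\delta_{t,<}=\delta_{\mu_kt,<}$.
\item Every marking of every seed is obtained from $\delta^0$ by steps as in \textup{(1)}.
\item If $C$ is visible in $\hat t$, then $\delta_C$ is the restriction to $H$ of exactly one cluster valuation. Every $v\in\PP$ arises in this way from some ordered marking.
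\end{enumerate}
\end{lemma}
\begin{proof}
(1) The reflection interchanges the indices in positions $p$ and $p+1$. Let them lie in the blocks $j$ and $k$. If $j=k$, then $\alpha_C\delta=0$. Otherwise $j$ and $k$ are partners. Then $\alpha_C\delta$ is $1/c_j$ on $x_j$ and $-1/c_k$ on $x_k$, and it vanishes on $E^\times$ and on the other variables. Since $\nu_j\neq0$, such a form is determined by its value on $x_k$. Hence it equals $\deg_\kappa/(c_kd_k\kappa_k)$ up to sign, where $\kappa$ is a partner relation of $j$ and $k$.

(2) Mutate at the indices of the block $k$, each time at one of position $1$. By Lemma~\ref{lem:block} and the discussion after \eqref{eq:mutD}, we reach a decoration that defines $\delta_{\mu_kt,<}$. It has $D_i'=T_{z_i}-D_i$ on the block, and $D_i'=D_i$ elsewhere. Thus
\[
\delta_{\mu_kt,<}(x_k')=\sum_{z\in R_k}T_z-\delta_{t,<}(x_k).
\]
By \eqref{eq:div}, applied to each $z\in R_k$, this is also the value of $\delta_{t,<}$ on $x_k'=x_k^{-1}x^{[-b_k]_+}\prod_{z\in R_k}(1+z)$.

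(3) The steps in (1) connect all markings of one seed. By (2), adjacent seeds have a marking in common.

(4) Let $C$ be given by the prime $r\in K[\Lambda_t]$. The ring $\LL_t$ is a Laurent polynomial ring over $K[\Lambda_t]$, so $r$ is prime in $\LL_t$. The resulting valuation agrees with $\delta_C$ on $E^\times$ and on the variables of $t$. Any cluster valuation with this restriction is visible in $t$ and positive on $r$, so it is the same one. The last claim follows from Lemma~\ref{lem:val}(2).
\end{proof}

\begin{lemma}\label{lem:dom}
Let $\delta=\delta_{t,<}$. There is a monomial $u$ in the variables of $t$ such that $D=\delta(u)$ lies in $\Div$ and has the following properties.
\begin{enumerate}
\item We have $\alpha_C(D)\ge0$ for all $C\in\Delta$. For each $N$, only finitely many $C\in\Delta$ satisfy $\alpha_C(D)\le N$.
\item The conditions $\alpha_C(D)=0$ and $\alpha_C\delta=0$ are equivalent. They hold exactly for the $C_{z,p}$ such that the positions $p$ and $p+1$ of $z$ belong to the same block.
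\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $<$ is the usual order. Take $u=\prod_kx_k^{-kc_k}$. Then $D=-\sum_ik(i)D_i$, where $k(i)$ is the block of $i$. For $C=C_{z,p}$ with $1\le p<c(z)$, the number $\alpha_C(D)$ is the block at position $p+1$ minus the block at position $p$. This settles these finitely many $C$.

By Proposition~\ref{prop:cox}(3), any other $C\in\Delta$ is visible. So $\alpha_C(D_i)\le0$ for all $i$, and these values determine the non-zero form $\alpha_C$. Hence $\alpha_C(D)=\sum_ik(i)|\alpha_C(D_i)|>0$, and a bound on this number leaves finitely many possibilities for $\alpha_C$. Finally, $\alpha_C$ determines $C$, which is the only element of $\Omega$ on which it is positive.
\end{proof}

Let $u_0$ be this monomial for $\delta^0$, and put $J=\{C\in\Delta:\alpha_C\delta^0=0\}$. The Cartan matrix of $J$ is a direct sum of finitely many matrices of type $A$, so the subgroup $\hat W_J$ generated by the $\sigma_C$ with $C\in J$ is finite.

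We can now prove the main theorem. The base ring and the seed are again arbitrary.

\begin{theorem}\label{thm:krull}
For an upper cluster algebra $\UU$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\UU$ is a Krull domain.
\item[(b)] $\UU$ is the intersection of finitely many of the rings $\LL_t$.
\item[(c)] $\CC(\UU)$ is finitely generated.
\item[(d)] $\CC(\UU)$ is a free abelian group.
\item[(e)] The set $\Phi$ of partner relations is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:class}, each of (a), (b), and (c) is equivalent to the finiteness of $\PP$, and this implies (d). We show that (e) implies that $\PP$ is finite, and that (d) implies (e).

\emph{Suppose that $\Phi$ is finite.} By Lemma~\ref{lem:red}, we may assume that $K$ is algebraically closed and that all indices are active. Put $D=\delta^0(u_0)$ and $N=\max(\{0\}\cup\{|\deg_\kappa u_0|:\kappa\in\Phi\})$. Let $R$ be the set of positive coroots $\beta$ of $\hat W$ with $\beta(D)\le N$.

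We claim that $R$ is finite. For $\beta\in R$, let $\beta'$ be the part of $\beta$ supported outside $J$. Then $\beta'(D)=\beta(D)\le N$, so Lemma~\ref{lem:dom} leaves finitely many possibilities for $\beta'$. If $\beta'=0$, then $\beta$ is one of the finitely many coroots of $\hat W_J$. Otherwise $w\beta$ is positive for all $w\in\hat W_J$. Summing over $\hat W_J$ kills the coroots supported in $J$, so coefficientwise
\[
0\le\beta\le\sum_{w\in\hat W_J}w\beta=\sum_{w\in\hat W_J}w\beta'.
\]
This proves the claim.

By Lemma~\ref{lem:mark}(3), every marking has the form $w\delta^0$, where $w\in\hat W$ is built up by steps $w\mapsto\sigma_Cw$ as in Lemma~\ref{lem:mark}(1). At each step $|\alpha_C(wD)|\le N$. So the one coroot by which the inversion set changes lies in $R$. Hence the inversion set of $w$ is contained in $R$, and there are only finitely many markings. By Lemma~\ref{lem:mark}(4), each $v\in\PP$ is determined by a marking $\delta$ and an element $C$ in the finite support of $\delta(\pi)$. Thus $\PP$ is finite.

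\emph{Suppose that $\Phi$ is infinite.} We first show that $v(\pi)$ is unbounded on $\PP$. Assume instead that $v(\pi)\le N$ for all $v\in\VV$. Let $\kappa\in\Phi$ be supported, in the seed $t$, on partners $j,k$ with a common prime factor $r$. After mutating at $k$ and changing the sign of $\kappa$ if necessary, we have $\deg_\kappa x_j=p>0$ and $\deg_\kappa x_k=-q<0$. The numbers $p$ and $q$ are bounded independently of $\kappa$.

Let $u$ be an exchangeable variable of $\Sigma$, and expand it in $t$ as in \eqref{eq:vrA}. Since $v_{r,\{j\}}(u)\le N$, some term satisfies $\ord_ru_a+a_j\le N$. Since $v_{r,\{j,k\}}(u)\ge0$, the same term satisfies $\ord_ru_a+a_j+a_k\ge0$. Hence $a_j\le N$ and $a_k\ge-N$, and so $\deg_\kappa u=pa_j-qa_k\le(p+q)N$. By symmetry, $|\deg_\kappa u|\le(p+q)N$. This bounds the coordinates of $\kappa$ in $\Sigma$, contradicting that $\Phi$ is infinite.

We finish with a classical argument of Specker \cite{Spk50}. Choose distinct $v^{(1)},v^{(2)},\ldots\in\PP'$ with $v^{(i)}(\pi)\ge2^i$. By Theorem~\ref{thm:class}, $\CC(\UU)$ contains the group $A$ of integer sequences $(a_i)$ such that $a_i/2^i$ is bounded and $a_i\to0$ in the $2$-adic topology. This group is uncountable. But $A/2A$ is countable, since every class contains a sequence of finite support. So $A$ is not free, and hence $\CC(\UU)$ is not free.
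\end{proof}

\begin{corollary}\label{cor:corank}
If $\dim\ker B\le1$ or $n\le3$, then $\UU$ is a Krull domain.

Suppose that all indices are active, and that $\Phi=\emptyset$ or $\dim\ker B=1$. Then
\[
\rank\CC(\UU)=\sum_{i=1}^n(l_i-1)+e .
\]
Here $e=0$ if $\Phi=\emptyset$. Otherwise $e$ is the number of common prime factors of $f_j$ and $f_k$, for any pair of partners $j,k$ in any seed.
\end{corollary}
\begin{proof}
If $n\le3$, then the active columns satisfy at most one linear relation, because a non-zero skew-symmetrizable matrix has rank at least $2$. So in both cases $|\Phi|\le2$, and $\UU$ is a Krull domain.

For the formula, first let $K$ be algebraically closed. We claim that, for a suitable initial seed $\Sigma$, all markings are markings of $\Sigma$. If $\Phi=\emptyset$, this follows from Lemma~\ref{lem:mark}(1) and (3). Otherwise choose $\Sigma$ so that $j,k$ are partners in it with positively proportional columns. They are its only pair of partners. Consider a step $\delta\mapsto\sigma_C\delta\ne\delta$ as in Lemma~\ref{lem:mark}(1), where $\delta$ is also a marking of $\Sigma$. Then $\alpha_C\delta$ has opposite signs on $x_j$ and $x_k$. By Proposition~\ref{prop:cox}(1), $C$ is not visible in $\hat\Sigma$. By Proposition~\ref{prop:cox}(3), $\sigma_C\delta$ is again a marking of $\Sigma$. The claim follows.

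So each $v\in\PP$ restricts to some $\delta_C$, where $\delta$ is a marking of $\Sigma$ and $C=C_{z,p}$ with $p\ge1$. Each $v(x_i)$ is an integer between $0$ and $1$. Put $A=\{i:v(x_i)=1\}$. Then $p=\sum_{i\in A}c_i$, and $v|_H$ is determined by $z$ and $A$. Therefore $v=v_{1+z,A}$. For general $K$, Lemma~\ref{lem:red}(2) now shows that $\PP$ consists of the $v_{r,A}$ with $A\ne\emptyset$. Their number is $\sum_il_i+e$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:red}(1), passive indices are easily added to any rank formula. If there are $n'$ of them, they contribute $\sum_r(2^{|P_r|}-1)-n'$, where $r$ runs over the prime factors of their exchange polynomials.

A seed with partners has more than $\sum_il_i$ valuations $v_{r,A}$ with $A\neq\emptyset$. So the formula of \cite[Theorem 3.8]{Pom23} holds exactly when no seed has partners.
\end{remark}

\section{The Rank of the Class Group}\label{sec:rank}

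\begin{definition}[Balanced seeds]
The seed $\Sigma$ is \defit{balanced} if all indices are active, and $g_j=g_k$ and $d_j=d_k$ whenever $j,k$ are partners in some seed. Distinct indices with $b_j=b_k$ are then called \defit{twins}.
\end{definition}

A seed with only active indices is balanced if its principal part is skew-symmetric and the $g_k$ are all equal, or are all powers of $2$. In a balanced seed, partners satisfy $b_j=\pm b_k$. Hence they are twins, or become twins after mutating at one of them.

For twins $j,k$ in some seed, interchanging the coordinates $j$ and $k$ in that seed is a reflection $s$ of $\ker B$. It negates the partner relation $\kappa=e_j-e_k$. Let $W\subseteq\mathrm{GL}(\ker B)$ be the group generated by all these reflections, and put $l_s=l_j$.

The number $l_s$ depends only on $s$. Indeed, for $q\ge2$, the condition that $q\mid\kappa_i$ for all $i$ with $q\nmid g_i$ is invariant under mutation. For $\kappa=e_j-e_k$ it holds if and only if $q\mid g_j$. So $\kappa$ determines $g_j$.

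\begin{theorem}\label{thm:rank}
Let $\Sigma$ be balanced. Then $W$ is a Coxeter group, and $\UU$ is a Krull domain if and only if $W$ is finite. In this case, for any set $S$ of simple reflections of $W$, the group $\CC(\UU)$ is free of rank
\[
\sum_{i=1}^n(l_i-1)+\sum_{s\in S}l_s\bigl([W:W_{S\setminus\{s\}}]-1\bigr).
\]
\end{theorem}
\begin{proof}
Until the last paragraph, let $K$ be algebraically closed.

\emph{Step 1: transpositions.} Twins $j,k$ in a seed have equal rows as well as equal columns. So the \emph{transposition} $x_j\leftrightarrow x_k$ is an automorphism of $\FF$ that permutes the seeds, up to relabeling. It fixes $E$ pointwise, because $\nu_j=\nu_k$. Let $\Gamma$ be the group generated by all transpositions. For $w\in\Gamma$, the seeds $t$ and $wt$ have the same frame, and $\delta_{wt,<}=\delta_{t,<}\circ w^{-1}$.

The sets $R_j$ and $R_k$ meet only if $j,k$ are twins, and then $R_j=R_k$ and $c_j=c_k$. So $\delta_{t,<}$ depends only on how $<$ orders each class of twins. Call twins $j<k$ \emph{neighbors} if none of their twins lies between them. Interchanging neighbors in the order composes $\delta_{t,<}$ with their transposition.

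Let $S$ be the set of transpositions of neighbors in all pairs $(t,<)$ with $\delta_{t,<}=\delta^0$. If $\delta_{t,<}=\delta^0\circ w$ and $\tau$ transposes neighbors in $(t,<)$, then $w\tau w^{-1}\in S$. By Lemma~\ref{lem:mark}(2) and induction, every ordered marking has the form $\delta^0\circ w$ with $w\in\langle S\rangle$. It also follows that $\Gamma=\langle S\rangle$.

\emph{Step 2: valuations.} Let $\delta_{t,<}=\delta^0$ and $C\in\Omega\setminus J$. By Lemma~\ref{lem:dom}(2), either $C$ is visible in $\hat t$, or $C=C_{z,p}$ where $p$ is the last position of a block $j$. In the second case, mutate at $j$ and its smaller twins, in increasing order. This keeps the marking and makes $C$ visible. So in both cases $\delta^0_C$ is the restriction of a unique cluster valuation $\omega_C$. All $\omega_C\circ w$ with $w\in\Gamma$ are then cluster valuations.

Conversely, let $v\in\PP$. It restricts to $\delta_C$, where $\delta=\delta^0\circ w$ is an ordered marking of a seed in whose frame $C$ is visible. By Lemma~\ref{lem:dom}(2), applied to $\delta$, we have $C\notin J$. Hence $v=\omega_C\circ w$.

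The valuation $\omega_C\circ w$ restricts to $C$ on $E$. It is visible in $\Sigma$ if and only if $C$ is visible in $\hat\Sigma$ and $\omega_C\circ w=\omega_C$. There are $\sum_ig_i=\sum_il_i$ elements $C\notin J$ that are not visible in $\hat\Sigma$. Therefore
\begin{equation}\label{eq:count}
|\PP|=\sum_il_i+\sum_{C\notin J}\bigl(|\omega_C\circ\Gamma|-1\bigr).
\end{equation}

\emph{Step 3: the Coxeter system.} Let $X$ be the image of $H$ under $u\mapsto(\omega_C(u))_{C\notin J}$. An element of the kernel is a unit of $\LL_\Sigma$. Evaluating at the last positions of the blocks shows that it involves only frozen variables. So $\Gamma$ acts on $X$.

Let $s\in S$ transpose the neighbors $j<k$ in $(t,<)$. Put $h_s=x_j/x_k$ and $\alpha_s=\deg_{e_j-e_k}/d_j$. Then $s(u)=u\,h_s^{-\alpha_s(u)}$ for $u\in H$. Let $\Pi_s$ be the set of the $C_{z,p}$ with $z\in R_j$ and $p$ the last position of the block $j$. The divisor $\delta^0(h_s)$ is effective and supported on $\Pi_s\cup J$, and it has coefficient $1$ on $\Pi_s$. Thus $s$ acts on $X$ as a reflection with $\rho_s=\sum_{C\in\Pi_s}C$. Moreover,
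\begin{equation}\label{eq:alpha}
\alpha_s=c_j\,\alpha_C\delta^0\qquad\text{for all }C\in\Pi_s .
\end{equation}

By \eqref{eq:alpha} and Proposition~\ref{prop:cox}(1), we have $\alpha_s(h_{s'})\le0$ unless $\Pi_s\subseteq\Pi_{s'}$. If $\Pi_s$ meets $\Pi_{s'}$, then $\alpha_s$ is a positive multiple of $\alpha_{s'}$. In that case $\alpha_s(h_{s'})$ and $\alpha_{s'}(h_s)$ are positive, and so $\Pi_s=\Pi_{s'}$.

Now apply Lemma~\ref{lem:cartan}, taking for $\EE$ the images of the cluster variables. After identifying elements of $S$ that act equally on $X$, the sets $\Pi_s$ are disjoint and $(\alpha_s(\rho_{s'}))$ is a generalized Cartan matrix. So $\Gamma$ acts on $X$ through a Coxeter group with generators $S$.

This group acts on the gradings $\deg_\kappa$, and its image in $\mathrm{GL}(\ker B)$ is $W$. The action is faithful. Indeed, $\alpha_s(u_0)>0$ for all $s$, by \eqref{eq:alpha} and Lemma~\ref{lem:dom}. A non-trivial element makes some $\check s$ negative, so it changes the sign of its value on $u_0$. We may thus identify the Coxeter group with $W$.

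\emph{Step 4: counting.} If $C\notin J$ lies in no $\Pi_s$, then $\omega_C$ is fixed by $W$. If $C\in\Pi_s$, then its stabilizer is $W_{S\setminus\{s\}}$, by Section~\ref{sub:refl}. Since $|\Pi_s|=l_s$, equation \eqref{eq:count} becomes
\[
|\PP|=\sum_il_i+\sum_{s\in S}l_s\bigl([W:W_{S\setminus\{s\}}]-1\bigr).
\]
The subgroups $W_{S\setminus\{s\}}$ are proper and have trivial intersection. So the right-hand side is finite if and only if $W$ is finite.

Finally, let $K$ be arbitrary, and apply the above over $\overline K$. The Galois group commutes with $\Gamma$. By Step 2, the $\omega_C$ with $C\in\Pi_s$ are given by the prime factors of one exchange polynomial in one seed. The same holds for each of the $n$ groups of valuations counted by $\sum_il_i$. So, by Lemma~\ref{lem:red}(2), the last formula remains true with the factors counted over $K$. Theorem~\ref{thm:class} now gives the rank. The result does not depend on $S$, because all simple systems of a finite reflection group are conjugate, and $l_s$ is invariant under conjugation.
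\end{proof}

\begin{examples}\label{ex}
(1) Consider the quiver $1\Rightarrow2\Rightarrow3\Rightarrow4\Rightarrow1$, with double arrows and no frozen vertices. Its matrix has corank $2$, and
\[
f_1=f_3=x_2^2+x_4^2,\qquad f_2=f_4=x_1^2+x_3^2 .
\]
We check directly that $\UU$ is not a Krull domain. Apply $\mu_1\mu_3$ and $\mu_2\mu_4$ alternately. Each of these reverses all arrows. The first inverts the ratio $x_3/x_1$, and the second inverts $x_4/x_2$. Let $a_0=x_1$, $a_1=x_2$, $a_2=x_1'$, \dots\ be the variables that appear at the vertices $1$ and $2$. Then
\[
a_{N-1}a_{N+1}=a_N^2\cdot\begin{cases}1+(x_4/x_2)^{\pm2}&\text{for odd }N,\\ 1+(x_3/x_1)^{\pm2}&\text{for even }N.\end{cases}
\]
Let $v$ be given by a prime factor of $x_2^2+x_4^2$ in $\LL_\Sigma$. The recursion yields $v(a_N)=\lfloor N^2/4\rfloor$.

The seed $\mu_2\mu_4\mu_1\mu_3\Sigma$ has the same matrix as $\Sigma$. So it is the image of $\Sigma$ under an automorphism $\psi$ of $\FF$ that permutes the seeds, and $\psi(a_N)=a_{N+2}$. The cluster valuations $v\circ\psi^N$ take the value $N^2$ on $x_1$. By Lemma~\ref{lem:val}(1), the variable $x_1$ lies in infinitely many height-$1$ primes. Thus $\UU$ is not a Krull domain. Its class group is uncountable and not free.

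\smallskip
(2) Let $Q(p_1,p_2,p_3)$ have the vertices $(a,i)$, where $a\in\ZZ/3\ZZ$ and $1\le i\le p_a$, and one arrow $(a,i)\to(a+1,j)$ for all $a,i,j$. It is balanced, with all $l_i=1$. Order the vertices lexicographically, with $a=1,2,3$. The set $S$ from the proof of Theorem~\ref{thm:rank} contains the transpositions with $h_s=x_{a,i}/x_{a,i+1}$.

Mutating at $(1,1)$ and then at $(2,1)$ keeps the marking and makes $(2,1)$ and $(3,1)$ neighbors. This gives a further element $s_0\in S$, with
\[
h_{s_0}=\frac{\prod_ix_{1,i}+\prod_ix_{2,i}+\prod_ix_{3,i}}{x_{1,1}\,x_{2,1}\,x_{3,1}} .
\]
The form $\alpha_{s_0}$ is $-1$ on the three variables $x_{a,1}$, and $0$ on the other initial variables. So these $p_1+p_2+p_3-2$ reflections have the Cartan matrix of the $T$-shaped diagram $T_{p_1,p_2,p_3}$. If this is not a Dynkin diagram, then $W$ is infinite.

If it is a Dynkin diagram, then these forms $\alpha_s$ are a basis of the space of gradings $\deg_\kappa$, because $B$ has rank $2$. A further element $s'\in S$ would satisfy $\alpha_{s'}(h_s)\le0$ for all these $s$. The inverse of a Cartan matrix of finite type has non-negative entries, so $\alpha_{s'}$ would be a non-positive combination of the $\alpha_s$. This contradicts $\alpha_{s'}(u_0)>0$. Hence $W$ is the Weyl group of $T_{p_1,p_2,p_3}$, and
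\[
\UU\text{ is a Krull domain}\iff\frac1{p_1}+\frac1{p_2}+\frac1{p_3}>1 .
\]
In this case, the rank of $\CC(\UU)$ is the number of vertices of the Coxeter complex minus the rank of $W$:
\[
\begin{array}{c|cccccc}
(p_1,p_2,p_3)&(1,1,1)&(1,1,2)&(2,2,2)&(2,3,3)&(2,3,4)&(2,3,5)\\\hline
W&A_1&A_2&D_4&E_6&E_7&E_8\\
\rank\CC(\UU)&1&4&44&1272&17635&881752
\end{array}
\]
The first two quivers have cluster types $A_3$ and $D_4$, and the ranks agree with \cite{GELS19}. The quiver $Q(3,3,3)$ gives an upper cluster algebra that is not a Krull domain and whose initial quiver has no multiple arrows.
\end{examples}

\end{document}
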